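# Interior-exterior duality of magnetic edge states: a proof of the pair relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hornberger and Smilansky found that the edge states inside and outside a magnetic billiard come in pairs, at equal weighted distances from a Landau level. Their derivation is formal and of leading semiclassical order. We prove the duality, with error bounds, for every smooth boundary that cyclotron orbits meet at most twice. Near a Landau level the states split into edge and bulk states to all orders in Planck's constant. Interior and exterior edge levels pass through the Landau level together, again to all orders. Their energies and boundary functions obey an operator sum rule, which gives the pair relation for isolated levels. No assumption is made on the billiard dynamics, and grazing states are included.

## 1. Introduction

A closed wall in a homogeneous magnetic field defines two Dirichlet problems, a quantum dot and an anti-dot. If no cyclotron circle meets the wall more than twice, the skipping orbits of the two problems complete each other to full circles. Hornberger and Smilansky [1,2] identified the quantum counterpart of this property. Let $\delta,\delta'$ be the signed distances of an interior and an exterior level from a Landau level, and let $w,w'$ be their edge weights. The prediction is that edge levels form pairs with

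$$\frac{\delta}{w}\cong-\frac{\delta'}{w'}, \tag{1.1}$$

and that the partners have nearly the same normal derivative on the wall.

The evidence in [1] consists of numerical spectra and stationary phase calculations. The latter leave out grazing orbits and the coupling to bulk states. They also neglect corrections of relative order $h$, the effective Planck constant, and such corrections can move a level by a whole mean spacing.

The rigorous results known to us concern other questions. Without a field, Eckmann and Pillet [4] proved the inside-outside duality of Doron and Smilansky [3] as a limit statement at each fixed eigenvalue; see [5] for a high-frequency application. With a field, the exterior clusters at a fixed Landau level are described in [6,7], and edge states of bounded Landau index in [8–10]. We know of no proof of (1.1).

This article establishes the following, as the Landau index tends to infinity at fixed cyclotron radius:

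- (a) a separation of edge and bulk states near the Landau level, with error $O(h^\infty)$ and a gap between their weights;
- (b) the simultaneous passage of interior and exterior edge levels through the Landau level, up to $O(h^\infty)$;
- (c) a sum rule linking all edge states in a window of width of order $h^{1/2}$;
- (d) the relation (1.1) with an error bound, for wave packets in general and for individual levels when they are isolated.

#### Structure of the article

Section 2 introduces the problem and the boundary operators. Section 3 constructs Landau states with prescribed boundary data. Edge and bulk states are separated in Section 4, and the duality is proved in Section 5. Three technical estimates are deferred to the appendices. We use standard semiclassical analysis as presented in [14].

## 2. The magnetic billiard

### 2.1 The classical duality condition

Let $\Gamma$ be a smooth simple closed curve, with counterclockwise arc length $s$, outward normal $n$ and curvature $\kappa$. Let $r$ be the signed distance from $\Gamma$, positive outside. We assume the condition of [1], with tangencies counted:

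**(D)** *Every circle of radius $\rho$ meets $\Gamma$ at most twice, counted with multiplicity.*

It excludes $|\kappa|=1/\rho$. Hence either $\kappa>1/\rho$ everywhere or $|\kappa|<1/\rho$ everywhere. We treat both cases; the second includes non-convex shapes. By compactness and Rolle's theorem, (D) also holds for the nearby parallel curves $r=\text{const}$.

### 2.2 The quantum problem

Let $\operatorname{curl}A=1$ and

$$L=\frac{(-ih\nabla-A)^2-\rho^2}{2h},\qquad \rho^2=(2N+1)h .$$

In the notation of [1], $h=b^2/2$ and $L$ measures $\nu-(N+\frac12)$. We let $N\to\infty$, with $\rho$ in a compact set of radii satisfying (D).

In the plane the spectrum of $L$ consists of integers. We call the elements of $\ker L$ *Landau states*. The projector onto them and the reduced resolvent are

$$P=\frac1{2\pi}\int_0^{2\pi}e^{-itL}\,dt,\qquad R(z)=(L-z)^{-1}(1-P).$$

The Dirichlet realization on the side under consideration is $L_{\rm s}$. We put $\epsilon=1$ for the interior and $\epsilon=-1$ for the exterior. Both operators have a basis of eigenfunctions [6]. Functions on one side are extended by zero.

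The Cauchy data of a function are $\mathcal C\theta=(\gamma_0\theta,\gamma_1\theta)$, where $\gamma_0$ is the restriction to $\Gamma$ and $\gamma_1=\frac12\gamma_0\,n\cdot(h\nabla-iA)$. For data $X=(f,v)$ and $X'=(f',v')$ let $\omega(X,X')=\langle f,v'\rangle-\langle v,f'\rangle$, with scalar products linear in the first entry. Green's formula on one side reads

$$\langle L\theta,\theta'\rangle-\langle\theta,L\theta'\rangle=\epsilon\,\omega(\mathcal C\theta,\mathcal C\theta'). \tag{2.1}$$

A normalized eigenfunction $\psi$ with level $\delta$ has the boundary function $u=\gamma_1\psi$ and the *weight* $w=\|u\|^2$. By first order perturbation theory, the boundary-condition weight of [1] equals $2w(\rho^2+2h\delta)^{-1/2}$. The conversion factor is constant to better accuracy than any estimate below.

### 2.3 Allowed and forbidden momenta

A quantity is *negligible* if it is $O(h^\infty)$, and *tempered* if it is $O(h^{-C})$ for some $C$. We write $a\approx b$ for a negligible difference, and $a\lesssim b$ for $a\le Cb+O(h^\infty)$. The bounds in each conclusion depend only on those in the hypotheses. Throughout, $M=h^{-1/6}$.

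Let $\sigma$ be the tangential kinetic momentum on $\Gamma$. In a suitable gauge it is $-ih\partial_s$ minus a constant, so its eigenfunctions are the Fourier modes. Put

$$\zeta=h^{-2/3}(|\sigma|-\rho),\qquad \Pi_K=\mathbf 1(\zeta\le K),\qquad \Pi=\Pi_1 .$$

A boundary function $f$ is *allowed* if, in every Sobolev norm, it is tempered and $\Pi_Kf\approx f$ for each $K>0$. It is *forbidden* if it is tempered in some Sobolev norm and $\Pi_Kf\approx0$ for each $K$. The scalar product of an allowed and a forbidden function is negligible.

Besides $\|X\|=\|f\|+\|v\|$ we use the weaker norm

$$|X|=\|Zf\|+\|v\|,\qquad Z^2=(\rho^2-\sigma^2)_++h^{2/3}.$$

**Lemma 1** (Appendix A). *For $\theta$ in the domain of $L$ in the plane,*

$$\|\mathcal C\theta\|\le CM(\|\theta\|+\|L\theta\|). \tag{2.2}$$

*For $\theta$ on one side, locally $H^2$ up to $\Gamma$, with $\gamma_0\theta$ allowed or zero,*

$$|\mathcal C\theta|\lesssim\|\theta\|+\|L\theta\|. \tag{2.3}$$

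### 2.4 The boundary operators

A *layer operator* is an operator $S=\gamma_iF\gamma_j^*$, with traces taken from either side. Here $F$ is $P$, $R(\delta)$ or $R(\delta)R(\delta')$, with real $|\delta|,|\delta'|\le\frac14$. We write

$$T=\gamma_0P\gamma_0^*,\qquad \tilde T=(\gamma_1+i\gamma_0)P(\gamma_1+i\gamma_0)^* .$$

**Lemma 2** (Appendix C).

*(i) Layer operators preserve allowed functions and forbidden functions.*

*(ii) Let $\chi,\tilde\chi\in C_c^\infty(0,\infty)$ be functions of $\zeta$, with $\tilde\chi=1$ near $\operatorname{supp}\chi$. Then $\chi S=O(h^{-1/3})$ and $[\chi,S]=O(1)$. If $S$ contains $\gamma_1$, then $\chi S=O(1)$. Multiplying these operators by $\tilde\chi$ on the right changes them negligibly.*

*(iii) On momenta $0\le\zeta\le K$ one has $T\ge c_Kh^{-1/3}$.*

*(iv) On momenta $\zeta\ge K_0$, with $K_0$ large, one has $\gamma_0R(\delta)\gamma_0^*\ge\frac12(\sigma^2-\rho^2)^{-1/2}$.*

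Part (iii) creates a barrier between allowed and forbidden momenta.

**Lemma 3.**

*(i) If $\|u\|=1$, $|\delta|\le h^{1/2}$ and $Tu=\delta\gamma_0R(\delta)\gamma_0^*u$, then $\Pi u$ is allowed and $(1-\Pi)u$ is forbidden.*

*(ii) Let $S$ be $T$ or $\tilde T$, and let $|\tau|\le1$. If $y=\Pi y$ is tempered and $\Pi(S-\tau)y$ is allowed, then $y$ is allowed.*

*(iii) If this $S$ satisfies $\Pi S\Pi\ge h^m\Pi$ for some $m$, then $Sy\approx v$ has an allowed solution for every allowed $v$.*

*Proof.* In (i), with $y=u$, and in (ii), apply $\chi$ to the equation and pair with $\chi y$. Lemma 2 gives $h^{-1/3}\|\chi y\|\lesssim\|\tilde\chi y\|$. Iteration with nested cutoffs shows that $\chi y\approx0$ for every $\chi$, which proves both claims. In (iii) take $y=(\Pi S\Pi)^{-1}\Pi v$. It is allowed by (ii), so $(1-\Pi)Sy\approx0$. ∎

## 3. Landau states with given boundary data

### 3.1 Incoming and outgoing amplitudes

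Boundary data $X=(f,v)$ radiate the Landau state $\mathcal FX=P(\gamma_1^*f-\gamma_0^*v)$. By this definition and (2.1),

$$\langle\mathcal FX,\varphi\rangle=\omega(X,\mathcal C\varphi),\qquad \mathcal F\mathcal C\varphi=0,\qquad \mathcal F\mathcal C\theta=\epsilon P(\mathbf 1_{\rm s}L\theta), \tag{3.1}$$

for Landau states $\varphi$ and functions $\theta$ on one side. Here $\mathbf 1_{\rm s}$ restricts to the open side.

Grazing data can be continued stably to the side on which the tangent orbit lies. If $\kappa>1/\rho$, we therefore use the exterior and the interval $I=[-\rho,\rho]$. If $|\kappa|<1/\rho$, we use either the exterior with $I=[-\rho/2,\rho]$ or the interior with $I=[-\rho,\rho/2]$.

**Lemma 4** (Appendix B). *There is $d>0$ with the following property. Let $X$ be tempered, with momenta within $h^{2/3}$ of a subinterval $I'\subset I$. On the half collar $0\le|r|\le d$ there is a function $\theta$, linear in $X$, with*

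$$\mathcal C\theta\approx X,\qquad L\theta\approx0,\qquad \|\theta\|_{H^1_h}\lesssim M|X| .$$

*At points of $\mathrm{WF}_h(\theta)$ with $r\ne0$, the normal velocity is nonzero and $\operatorname{dist}(\sigma,I')\le C|r|^{3/2}$.*

This yields a magnetic version of the amplitudes used in the scattering approach [3].

**Proposition 5.** *There are linear maps $\mathcal A_{\rm out},\mathcal A_{\rm in}$ from data $X=\Pi X$ to Landau states such that, for tempered data,*

$$\|\mathcal A_{\rm out}X\|+\|\mathcal A_{\rm in}X\|\lesssim M|X|, \tag{3.2}$$

$$2\pi i\,\mathcal FX\approx\mathcal A_{\rm out}X-\mathcal A_{\rm in}X, \tag{3.3}$$

$$2\pi i\,\omega(X,X')\approx\langle\mathcal A_{\rm out}X,\mathcal A_{\rm out}X'\rangle-\langle\mathcal A_{\rm in}X,\mathcal A_{\rm in}X'\rangle. \tag{3.4}$$

*Proof.* Suppose first that Lemma 4 continues $X,X'$ to exterior functions $\theta,\theta'$. Let $\chi(r)$ equal $1$ for $|r|\le d/2$ and $0$ for $|r|\ge3d/4$. Split $G=[L,\chi]\theta$ microlocally into $G_{\rm out}+G_{\rm in}$ according to the sign of $\dot r$, and set

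$$\mathcal A_{\rm out}X=-2\pi i\,PG_{\rm out},\qquad \mathcal A_{\rm in}X=2\pi i\,PG_{\rm in}.$$

Since $[L,\chi]$ is bounded from $H_h^1$ to $L^2$, (3.2) follows. Green's formula for $\chi\theta$ gives $\mathcal FX\approx-PG$, which is (3.3). It also gives $\omega(X,X')\approx-\langle G,\theta'\rangle$.

Consider the orbit through a point of $\mathrm{WF}_h(G_{\rm out})$. By propagation of singularities it stays in $\mathrm{WF}_h(\theta)$ during its passage through the half collar. Thus $r$ increases along it from $0$ to $d$. By (D) for the parallel curves, this is its only outward passage.

Along this passage $\frac{d}{dt}e^{-itL}\chi\theta'=-ie^{-itL}G'_{\rm out}$ microlocally, and the rest of the orbit misses $\mathrm{WF}_h(G'_{\rm out})$. We integrate in $t$ and use Egorov's theorem. Since $\chi$ drops from $1$ to $0$ during the passage, $\mathcal A_{\rm out}X'=\theta'$ microlocally at the chosen point. In the same way $\mathcal A_{\rm in}X'=\theta'$ on $\mathrm{WF}_h(G_{\rm in})$. Hence

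$$\langle G,\theta'\rangle\approx\langle PG_{\rm out},\mathcal A_{\rm out}X'\rangle+\langle PG_{\rm in},\mathcal A_{\rm in}X'\rangle,$$

which is (3.4). This settles the case $\kappa>1/\rho$.

Now let $|\kappa|<1/\rho$. The same argument works in the interior, with both signs in the definition of the amplitudes reversed. Split $X=X_-+X_0+X_+$ according to $\sigma<-\rho/2$, $|\sigma|\le\rho/2$ and $\sigma>\rho/2$. Use the interior for $X_-$ and the exterior for $X_+$.

For $X_0$ the two constructions agree. Indeed, the two continuations join to a solution on the full collar whose orbits are all transversal. Its outgoing and incoming parts are separately solutions, and $PL(\chi\theta_{\rm out})=PL(\chi\theta_{\rm in})=0$ gives the agreement.

It remains to check (3.4) for a pair $X_+,X'_-$, for which $\omega=0$. Their outgoing amplitudes are microlocalized on orbits that cross $\Gamma$ outwards, or touch it, with $\sigma\ge\rho/2$ and $\sigma\le-\rho/2$ respectively. By (D) these closed sets of orbits are disjoint. The same holds for the incoming amplitudes, so both scalar products are negligible. ∎

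### 3.2 Landau states of the skipping type

Let $\mathcal K$ be the class of Landau states $\mathcal FY$ with $Y$ allowed. Their Cauchy data are allowed, by Lemma 2. By (3.1),

$$\langle\varphi,\beta\rangle\approx0\quad\text{if $\varphi\in\mathcal K$ and $\beta$ is a Landau state with forbidden data.} \tag{3.5}$$

**Proposition 6.** *Every $\varphi\in\mathcal K$ satisfies*

$$\|\varphi\|\lesssim M|\mathcal C\varphi|. \tag{3.6}$$

*For all allowed data $X$ there is $\varphi\in\mathcal K$ with*

$$\|\mathcal C\varphi-X\|\lesssim M\|\mathcal FX\|. \tag{3.7}$$

*Proof.* Let $\varphi=\mathcal FY$ and $X=\mathcal C\varphi$. Since $\mathcal FX=0$, the two amplitudes of $X$ agree up to a negligible term. Then (3.3) and (3.4) give

$$\|\varphi\|^2=\omega(Y,X)\approx\langle\varphi,\mathcal A_{\rm in}X\rangle,$$

and (3.6) follows from (3.2).

Next take $X=X'=(y,\pm iy)$ in (3.4), with $y=\Pi y$. Here $|\omega(X,X)|=2\|y\|^2$, so

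$$\|y\|\le CM\|\mathcal F(y,\pm iy)\|. \tag{3.8}$$

The upper sign says that $\Pi\tilde T\Pi\ge ch^{1/3}\Pi$. Given allowed $X=(f,v)$, Lemma 3(iii) therefore provides $\varphi\in\mathcal K$ with $(\gamma_1+i\gamma_0)\varphi\approx v+if$. Thus $X-\mathcal C\varphi\approx(y,-iy)$ for an allowed $y$. These data radiate $\mathcal FX$, and the lower sign in (3.8) gives (3.7). ∎

## 4. Bulk states and edge states

Let $\mathcal H$ be the spectral subspace of $L_{\rm s}$ for the window $[-\eta,\eta]$. In the exterior it is infinite dimensional.

**Theorem 1.** *Assume (D). For small $h$ there is $\eta\in[ch^{1/2},h^{1/2}]$ such that, on each side, $\mathcal H$ has a finite dimensional subspace $\mathcal E$, with orthogonal projector $E$, satisfying the following.*

*(i) $[L_{\rm s},E]\approx0$ and $\gamma_1E\approx\Pi\gamma_1$, in operator norm on $\mathcal H$.*

*(ii) For every unit vector $\psi\in\mathcal E$,*

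$$ch^{1/3}\le\|\gamma_1\psi\|^2\le C .$$

*(iii) For every normalized eigenfunction $\psi\in\mathcal H$ with level $\delta$,*

$$\|\gamma_1(1-E)\psi\|^2\lesssim\max(\delta,0).$$

We call the eigenvectors and eigenvalues of $EL_{\rm s}E$ on $\mathcal E$ the *edge states* and *edge levels*. By (i), every edge level is within $O(h^\infty)$ of a true eigenvalue.

Conversely, take a simple eigenvalue in the window that is separated from the others by some power of $h$. Up to $O(h^\infty)$, its eigenfunction is either an edge state, of weight at least $ch^{1/3}$, or a bulk state orthogonal to $\mathcal E$, of weight at most $Ch^{1/2}$. So the weights of [1] make a sharp distinction in this window.

The proof occupies the rest of this section.

### 4.1 Splitting an eigenfunction

Let $\psi$ be an eigenfunction with $|\delta|\le h^{1/2}$. In this subsection all bounds are relative to $\|u\|$. In the plane $(L-\delta)\psi=\epsilon\gamma_0^*u$, that is,

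$$(1-P)\psi=\epsilon R(\delta)\gamma_0^*u,\qquad \epsilon P\gamma_0^*u+\delta P\psi=0. \tag{4.1}$$

Since $\gamma_0\psi=0$, we get $Tu=\delta\gamma_0R(\delta)\gamma_0^*u$. By Lemma 3, $u^a=\Pi u$ is allowed and $u^b=u-u^a$ is forbidden. Put $W^{a,b}=\epsilon R(\delta)\gamma_0^*u^{a,b}$.

Let $\mathcal C_{\rm o}$ denote data taken from the opposite side. As $\psi$ vanishes there,

$$\mathcal CP\psi=X^a+X^b,\qquad X^{a,b}=-\mathcal C_{\rm o}W^{a,b},$$

with $X^a$ allowed and $X^b$ forbidden. The state $\mathcal FX^a=-\mathcal FX^b$ lies in $\mathcal K$ and has forbidden data, so it is negligible by (3.5). By (3.7) there is $\varphi^a\in\mathcal K$ with $\mathcal C\varphi^a\approx X^a$. The remainder $\beta=P\psi-\varphi^a$ has forbidden data. Define

$$\psi^a=\varphi^a+W^a,\qquad \psi^b=\beta+W^b=\psi-\psi^a .$$

Applying (3.5) in the same way to the second equation of (4.1) gives

$$\epsilon P\gamma_0^*u^a+\delta\varphi^a=-(\epsilon P\gamma_0^*u^b+\delta\beta)\approx0. \tag{4.2}$$

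Hence $(L-\delta)\psi^a\approx\epsilon\gamma_0^*u^a$. The data of $\psi^a$ from the opposite side are negligible, so those from its own side are $\approx(0,u^a)$.

The part $\xi$ of $\psi^a$ on the opposite side is itself negligible. After a negligible correction it has zero data, lies in the domain of $L$, and satisfies $(L-\delta)\xi\approx0$. Thus $\xi\approx P\xi$ in graph norm, and $P\xi$ has negligible data. By (3.5), $\|\xi\|^2\approx\langle\varphi^a,P\xi\rangle\approx0$.

Therefore $\psi^a$ is an $O(h^\infty)$ quasimode of $L_{\rm s}$ at $\delta$, with boundary function $\Pi u$. For any two eigenfunctions, (3.5) and Lemma 2(i) give

$$\langle\psi_k^a,\psi_l^b\rangle=\langle\varphi_k^a,\beta_l\rangle+\langle\gamma_0R(\delta_l)R(\delta_k)\gamma_0^*u_k^a,u_l^b\rangle\approx0. \tag{4.3}$$

### 4.2 The edge projector

By elliptic regularity, $\gamma_1$ maps the spectral subspace for $[-1,1]$ into $H^1(\Gamma)$ with tempered norm. The embedding $H^1(\Gamma)\subset L^2(\Gamma)$ is Hilbert–Schmidt, so $\sum_k\|u_k\|^2$ is tempered. The errors of Section 4.1 can therefore be summed over all eigenfunctions.

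By (2.2) and (4.1), $\|u_k\|\ge c|\delta_k|/M$. Hence the number of levels with $|\delta_k|/h^{1/2}\in[c_0/2,c_0]$ is tempered, where $c_0\le1$ will be fixed below. Choose $\eta/h^{1/2}$ in this interval so that $\pm\eta$ are at least a power of $h$ away from both spectra.

After negligible corrections the quasimodes $\psi^a_k$ then lie in $\mathcal H$. The map $\tilde E\psi_k=\psi_k^a$ satisfies

$$[L_{\rm s},\tilde E]\approx0,\qquad \gamma_1\tilde E\approx\Pi\gamma_1,\qquad \tilde E^*\tilde E\approx\tilde E,$$

the last by (4.3). It is Hilbert–Schmidt. So the spectral projector $E$ of $\tilde E^*\tilde E$ for $(\frac12,\infty)$ has finite rank, and $E\approx\tilde E$. This proves (i).

For a unit vector $\psi\in\mathcal E$ it also follows that, up to negligible terms, $\gamma_1\psi$ is allowed and $P\psi\in\mathcal K$.

### 4.3 The weights of edge states

The upper bound in (ii) is (2.3). For the lower bound, take a unit vector $\psi\in\mathcal E$ and put $u=\gamma_1\psi$, $t=\|L_{\rm s}\psi\|$. We claim that there is $\varphi\in\mathcal K$ with

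$$\|\mathcal C\varphi-(0,u)\|\lesssim Mt,\qquad \|\psi-\mathbf 1_{\rm s}\varphi\|\lesssim M^3t. \tag{4.4}$$

The first bound follows from (3.7), because $\|\mathcal F(0,u)\|\le t$ by (3.1).

Let $e=\psi-\mathbf 1_{\rm s}\varphi$. In the plane, $Le$ is $L_{\rm s}\psi$ plus a boundary source of size $\lesssim Mt$. The adjoint of (2.2) gives $\|(1-P)e\|\lesssim M^2t$.

To control $Pe$, write $\varphi=\mathcal F(y_0,y_1)$ and set $\theta=-R(0)(\gamma_1^*y_0-\gamma_0^*y_1)$. This function has allowed data and satisfies $L\theta=\varphi$ off $\Gamma$. By (3.1), $P\mathbf 1_{\rm s}\varphi\in\mathcal K$. Hence $Pe\in\mathcal K$ up to a negligible term. On the opposite side $Pe=-(1-P)e$. Using (3.6), and then (2.3) on that side, we get

$$\|Pe\|\lesssim M|\mathcal CPe|\lesssim M\|(1-P)e\|\lesssim M^3t .$$

This proves (4.4). Combining it with (3.6) gives $1\lesssim M\|u\|+h^{-1/2}t$. Since $t\le c_0h^{1/2}$ and the constant does not depend on $c_0$, a small $c_0$ yields (ii).

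### 4.4 The weights of bulk states

Return to a normalized eigenfunction. We have $\gamma_0W^b\approx-\gamma_0\beta$. Pairing with $u^b$ and using (4.2) gives

$$\langle\gamma_0R(\delta)\gamma_0^*u^b,u^b\rangle\approx\delta\|\beta\|^2 .$$

Here $\|\beta\|\le1+O(h^\infty)$ by (3.5). The part of $u$ with $|\sigma|\ge2\rho$ is negligible, by the standard estimate in the elliptic region of the boundary. Lemma 2(iv) therefore gives $\|u^b\|^2\lesssim\max(\delta,0)$, which is (iii). ∎

## 5. The interior-exterior duality

Let $\psi_j,\delta_j,u_j,w_j$ refer to the interior edge states, and let primes mark the exterior ones. Let $n(t)$ and $n'(t)$ count the edge levels in $[-t,t]$. We write $u\otimes u$ for the operator $f\mapsto\langle f,u\rangle u$.

**Theorem 2.** *Assume (D), fix any $m\ge1$, and let $h$ be small. The following statements hold, also with the two sides exchanged.*

*(a) If $h^m\le t\le ch^{5/6}$, then $n'(Ch^{-1/3}t)\ge n(t)$.*

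*(b) For every interior edge state with $|\delta|\le ch^{5/6}$ there is $\Psi\in\mathcal E'$ with*

$$\|\gamma_1\Psi-u\|\lesssim h^{-5/6}|\delta|\,\|u\| .$$

*Its mean level $\delta'=\langle L\Psi,\Psi\rangle/\|\Psi\|^2$ and its weight $w'=\|\gamma_1\Psi\|^2/\|\Psi\|^2$ satisfy*

$$\frac{\delta'}{w'}=-\frac{\delta}{w}\Big(1+O(h^{-5/6}|\delta|)\Big)+O(h^\infty). \tag{5.1}$$

*(c) If all $|\delta_j|\ge h^m$, then*

$$\Big\|\sum_j\frac{u_j\otimes u_j}{\delta_j}+\sum_k\frac{u_k'\otimes u_k'}{\delta_k'}\Big\|\le Ch^{-1/2}. \tag{5.2}$$

Since $m$ is arbitrary, (a) shows that edge levels within $O(h^\infty)$ of the Landau level occur on both sides together, with multiplicity.

For orientation, the estimates of [1] give a mean edge spacing of order $h$ and typical weights of order one. On that scale the relative error in (5.1) is $O(h^{1/6})$, and the largest terms in (5.2) are of order $h^{-1}$.

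### 5.1 Expanding a Landau state on both sides

Let $\varphi\in\mathcal K$ have data $(f,v)$. On either side put $\alpha_j=\langle\varphi,\psi_j\rangle$. We claim that

$$\epsilon\,\delta_j\alpha_j\approx-\langle f,u_j\rangle,\qquad \Big\|v-\sum_j\alpha_ju_j\Big\|\lesssim\frac{\|f\|}{\eta}. \tag{5.3}$$

Green's formula gives $\langle\varphi,L_{\rm s}\xi\rangle=-\epsilon\langle f,\gamma_1\xi\rangle$ for all $\xi$ in the domain of $L_{\rm s}$. This proves the first relation.

Let $\varphi_{\mathcal H}$ be the projection of $\mathbf 1_{\rm s}\varphi$ onto $\mathcal H$, and let $\theta=\mathbf 1_{\rm s}\varphi-\varphi_{\mathcal H}$. Taking $\xi\in\mathcal H$ and using (2.3), we find $\|L\theta\|=\|L_{\rm s}\varphi_{\mathcal H}\|\lesssim\|f\|$. Taking $\xi=L_{\rm s}^{-1}\theta$, we find $\|\theta\|\lesssim\|f\|/\eta$. Since $\gamma_0\theta=f$ is allowed, (2.3) gives $\|\gamma_1\theta\|\lesssim\|f\|/\eta$. Now apply $\Pi$ to $v=\gamma_1\varphi_{\mathcal H}+\gamma_1\theta$ and use Theorem 1(i). This proves (5.3).

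The duality comes from the fact that the same $f$ and $v$ enter (5.3) on both sides.

#### Proof of (a)

Let $g\le\eta$ and suppose that $n'(g)<n(t)$. Then some unit combination of interior edge states with $|\delta_j|\le t$ has a boundary function $u$ orthogonal to all $u_k'$ with $|\delta'_k|\le g$. Take $\varphi$ from (4.4), so that $\|f\|+\|v-u\|\lesssim Mt$.

In the exterior version of (5.3), the levels with $|\delta_k'|>g$ contribute $\lesssim\|f\|/g$, by the upper bound in Theorem 1(ii). Pairing with $u$ gives $\|u\|\lesssim Mt/g$. But $\|u\|\ge c/M$. This is a contradiction for $g=CM^2t$ with $C$ large. ∎

#### Proof of (b)

Take $\varphi$ from (4.4) for the given edge state $\psi$. Then $\|f\|+\|v-u\|\lesssim M|\delta|$ and $|\langle\varphi,\psi\rangle-1|\lesssim h^{-1/2}|\delta|$. Put $\Psi=\sum_k\alpha'_k\psi_k'$. By (5.3),

$$\|\gamma_1\Psi-u\|\lesssim M|\delta|/\eta\lesssim h^{-2/3}|\delta| .$$

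The first relation of (5.3), used on each side, gives

$$\langle L\Psi,\Psi\rangle\approx\langle f,\gamma_1\Psi\rangle\approx\langle f,u\rangle+O(h^{-5/6}\delta^2)\approx-\delta+O(h^{-5/6}\delta^2).$$

Dividing by $\|\gamma_1\Psi\|^2$ and using $\|u\|\ge ch^{1/6}$ proves (b). ∎

#### Proof of (c)

By (a), all $|\delta_k'|\ge h^{m+1}$. We first bound $\Pi T\Pi$ from below on the range of $\Pi$. Suppose that its lowest eigenvalue $\tau$ is at most one. A corresponding unit eigenvector $y$ is allowed by Lemma 3(ii), and $\|\mathcal F(0,y)\|^2=\tau$. By (3.7) there is $\varphi\in\mathcal K$ with $\|f\|+\|v-y\|\lesssim M\sqrt\tau$. The interior version of (5.3) gives $\|v\|\lesssim h^{-m}\|f\|$. Hence $\tau\ge ch^{2m+1/3}$.

By Lemma 3(iii), every allowed $f$ is now the trace of some $\varphi\in\mathcal K$, up to a negligible term. Equation (5.3) gives two expressions for $v$:

$$v\approx-\sum_j\frac{\langle f,u_j\rangle}{\delta_j}u_j+O\Big(\frac{\|f\|}\eta\Big)\approx\sum_k\frac{\langle f,u_k'\rangle}{\delta_k'}u_k'+O\Big(\frac{\|f\|}\eta\Big).$$

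Subtraction bounds the operator in (5.2) on allowed functions. This operator is self-adjoint and of finite rank. An eigenvector whose eigenvalue has modulus at least one is a tempered combination of the $u_j,u'_k$, and so is allowed up to a negligible term. The bound therefore holds in operator norm. ∎

### 5.2 The pair relation

In (b) the partner may be a superposition. For isolated levels it is a single edge state.

**Corollary.** *Let $g\le\eta$. Suppose that each side has exactly one edge level in $(-g,g)$, and that the interior one satisfies $|\delta|\ge h^m$. Then*

$$\Big|\frac w\delta+\frac{w'}{\delta'}\Big|\le\frac Cg,\qquad \sin\angle(u,u')\le\frac{C|\delta|}{wg}. \tag{5.4}$$

*In particular, when $|\delta|/(wg)$ is small, (1.1) holds with relative error $O(|\delta|/(wg))$.*

*If only the interior hypotheses are made, and $|\delta|\le ch^{1/3}wg$, then the exterior partner exists, and (5.4) holds with $g$ replaced by $c'h^{1/3}g$.*

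*Proof.* By Theorem 1(ii), the edge levels outside $(-g,g)$ contribute $O(1/g)$ to (5.2). Thus

$$\Big\|\frac{u\otimes u}\delta+\frac{u'\otimes u'}{\delta'}\Big\|\le\frac Cg .$$

The trace of this operator of rank at most two gives the first bound. Applying it to $u/\|u\|$ and projecting orthogonally to $u'$ gives the second.

For the last claim put $g'=c'h^{1/3}g$, with $c'$ small. By Theorem 2(a) the exterior has at most one edge level in $(-g',g')$. If it had none, (5.2) would give $w/|\delta|\le C/g'$, which is false for small $c$. Also $|\delta|<g'$, since $w\le C$. ∎

## 6. Conclusions

Under the classical duality condition, each edge state near a Landau level is close to the restriction of a Landau state of controlled norm. Expanding that state on the other side of the wall gives the pairing of energies, weights and boundary functions predicted in [1]. The argument uses no periodic orbits, so it applies equally to integrable and mixed dynamics.

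Some questions remain open. We have not determined how often the isolation hypothesis of the Corollary holds, and we have not derived the peak heights of the averaged correlation function of [1]. Both require information on level statistics. Billiards such as the stadium, which are not smooth or satisfy (D) only on part of phase space, are also not covered.

## Appendix A. Trace estimates

We use the following theorem of Hassell and Tacy [11], in dimension two. Let a semiclassical operator have a real principal symbol whose characteristic set in each fibre is a regular curve of positive curvature. Let its orbits be at most simply tangent to a curve. Then the trace on that curve of a normalized, compactly microlocalized $O(h)$ quasimode has $L^2$ norm $O(h^{-1/6})$.

Here the characteristic curves are circles, and tangencies are simple by (D). Let $\|\theta\|+\|L\theta\|\le1$, and split $\theta$ microlocally near $\Gamma$. The theorem applies to the part near the energy shell and to its semiclassical first derivatives. The rest is $O(h)$ in $H^2_h$ by ellipticity, so its data are $O(h^{1/2})$. This proves (2.2).

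The bound (2.3) is a Rellich estimate of the kind used in [12]. In the collar put $J=1+\kappa r$ and $\alpha=r+\kappa r^2/2$, and take the gauge $A=(\text{const}+\alpha)\,ds$. Then $\vartheta=J^{1/2}\theta$ satisfies

$$h^2\vartheta''+Q\vartheta=-2hJ^{1/2}L\theta, \tag{A.1}$$

$$Q=\rho^2-(\sigma-\alpha)J^{-2}(\sigma-\alpha)-h^2V=\rho^2-\sigma^2+rq(r)-h^2V .$$

Primes now denote $\partial_r$, and $V$ is smooth. The tangential operator $q(r)$ is of second order, with principal symbol $q_0=2(\kappa\sigma^2+\sigma)$ at $r=0$.

Let $X=(f,v)=\mathcal C\theta$ and $B=\|\theta\|+\|L\theta\|$. Integration by parts gives $\|\theta\|^2_{H^1_h}\lesssim B^2+h^{2/3}|X|^2$. Differentiate $\|h\vartheta'\|^2+\langle Q\vartheta,\vartheta\rangle$ and integrate against a cutoff in $r$. This gives

$$\Big|4\|v\|^2+\langle(\rho^2-\sigma^2)f,f\rangle\Big|\lesssim B^2+h^{2/3}|X|^2. \tag{A.2}$$

Let $\Pi_{\rm g}$ project onto $|\rho^2-\sigma^2|\le Ch^{2/3}$. On the range of $\Pi$ we have $Z^2\le2(\rho^2-\sigma^2)+Ch^{2/3}\Pi_{\rm g}$. On the strip $|r|\le l=h^{2/3}$, (A.1) gives $l^2\|\Pi_{\rm g}\vartheta''\|\lesssim B$. The one-dimensional trace inequality then yields $l\|\Pi_{\rm g}f\|^2\lesssim B^2$. Together with (A.2) this proves (2.3).

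## Appendix B. Continuation of allowed data

We prove Lemma 4 by energy estimates of the type used for weakly hyperbolic equations. In the interior replace $r$ by $-r$, which changes the sign of $q_0$. By the choice of side, $q_0>0$ at those of the points $\pm\rho$ that belong to $I$. Hence $q_0+C(\rho^2-\sigma^2)_+\ge3c>0$ on a fixed neighbourhood $I_1$ of $I$.

Put $\ell(r)=2h^{2/3}+C_0r^{3/2}$. We modify $Q$ in three ways:

1. Replace $\rho^2-\sigma^2$ by $D=\max(\rho^2-\sigma^2,-3\rho\ell)$.
2. Truncate the Fourier series of all coefficients at order $h^{-1/6}$. This is a negligible change.
3. Compress to the momenta in $I_1$.

The result is a Hermitian matrix $\tilde Q(r)$. By Gårding's inequality and $D'\le0$, for $r\le d$ with $d$ small depending on $C_0$,

$$\tilde Q\ge cr-Ch^{2/3},\qquad \tilde Q'\le C,\qquad r\tilde Q'\le\tilde Q+C\ell .$$

Solve $h^2\vartheta''+\tilde Q\vartheta=0$ with the initial values determined by $X$, truncating $\kappa$ in them as well.

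#### The energy estimate

Let $r_0=Kh^{2/3}$ with $K$ large, and let $\mathsf E=\|h\vartheta'\|^2+\langle\tilde Q\vartheta,\vartheta\rangle$. On $[0,r_0]$ add $Ch^{2/3}\|\vartheta\|^2$ to $\mathsf E$, so that it dominates $c(r+h^{2/3})\|\vartheta\|^2$. There $\mathsf E'\le Ch^{-2/3}\mathsf E$, so $\mathsf E\le C|X|^2$.

On $[r_0,d]$ we have $\tilde Q\ge cr/2$. The quantity

$$\mathsf E_1=\mathsf E+\frac{h^2}{2r}\operatorname{Re}\langle\vartheta,\vartheta'\rangle$$

equals $\mathsf E\,(1+O(hr^{-3/2}))$. Since $h^2\operatorname{Re}\langle\vartheta,\vartheta'\rangle'=\|h\vartheta'\|^2-\langle\tilde Q\vartheta,\vartheta\rangle$, it satisfies

$$\mathsf E_1'\le\Big(\frac1{2r}+\frac{C\ell}{r^2}+\frac{Ch}{r^{5/2}}\Big)\mathsf E_1 .$$

The last two terms have bounded integrals over $[r_0,d]$. Therefore $\mathsf E(r)\le C(r/r_0)^{1/2}|X|^2$, which gives the $H^1_h$ bound.

#### Localization in momentum

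Let $\Lambda=\exp\big(h^{-5/6}(\sigma-\sup I'-\ell(r))\big)$, and let $\mathsf E_\Lambda$ be the energy $\mathsf E$ of the pair $(\Lambda\vartheta,\Lambda h\vartheta')$. Its derivative contains two new terms.

The first is $-2h^{-5/6}\ell'\mathsf E_\Lambda$, because $\Lambda'\Lambda^{-1}$ is a scalar. For the second, conjugation by $\Lambda$ multiplies the $k$th Fourier coefficient of $\tilde Q$ by $1+O(|k|h^{1/6})$. Thus $\|\Lambda\tilde Q\Lambda^{-1}-\tilde Q\|\le C(r+h^2)h^{1/6}$, which contributes at most $C(1+h^{-5/6}r^{1/2})\mathsf E_\Lambda$.

For large $C_0$ the two terms sum to at most $C\mathsf E_\Lambda$. So $\mathsf E_\Lambda$ grows by at most a power of $1/h$, while it is exponentially small at $r=0$. The same argument applies at $\inf I'$.

Consequently $\vartheta$ is negligible at momenta farther than $\ell(r)$ from $I'$. The three modifications therefore have negligible effect, and $L\theta\approx0$. At the remaining momenta the symbol of $Q$ is at least $cr$ in the limit $h\to0$. On the energy shell this symbol is the squared normal velocity, which completes the proof.

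## Appendix C. Layer operators at forbidden momenta

For the Helmholtz equation, Airy descriptions of layer operators near grazing are given in [13]. We need only $|\sigma|\ge\rho$, where a direct calculation suffices.

#### The kernel

Each $F$ in Section 2.4 is an integral of $(L-z)^{-1}$ over $|z|=\frac12$ with a bounded density. With $p=|x-x'|$, the resolvent kernel is [1, Section 2.5]

$$\frac{G(p)}{2\pi h}\exp\Big(\frac ih\int_{x'}^xA\Big),\qquad G=\Gamma(-N-z)\,e^{-p^2/4h}\,U\Big(-N-z,1,\frac{p^2}{2h}\Big),$$

where the integral is along the chord. The function $G$ solves

$$h^2(G''+G'/p)+(\rho^2+2hz-p^2/4)G=0 .$$

For bounded $p/h$, the series for $U$ gives $G=G_1\log(p/h)+G_2$, with $G_1,G_2$ uniformly analytic in $(p/h)^2$. It also gives $G=-\pi Y_0(\rho p/h)+c(z)J_0(\rho p/h)+o(1)$. For $P$ the corresponding limit is $J_0(\rho p/h)$.

For $h\le p\le\rho$, Liouville–Green theory [15] gives

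$$G=\Big(\frac hp\Big)^{1/2}\sum_\pm a_\pm(p)\,e^{\pm iS_0(p)/h},\qquad S_0=\rho p-\frac{p^3}{24\rho}+O(p^5).$$

Here $S_0'=(\rho^2-p^2/4)^{1/2}$ and $|\partial^ka_\pm|\le C_kp^{-k}$. For small $p$ the amplitudes match those of the Bessel functions.

#### The symbol

Let $e_\sigma$ be a Fourier mode with $\mu=|\sigma|-\rho\ge0$, and let $a(s,\sigma)=e_\sigma^{-1}Se_\sigma$. Split the integration over $y=s-s'$ smoothly into three ranges, with a small fixed $y_0$.

*The range $|y|\le2h$.* The logarithmic kernel defines a semiclassical pseudodifferential operator. Without $\gamma_1$ it has order $-1$, with leading term $1/|\sigma|$. Otherwise its order is at most one.

*The range $|y|\ge y_0/2$.* Off the diagonal the kernel is annihilated by $L-z$ and by the angular momentum about the source point. Its wave front set therefore lies on cyclotron orbits joining $x$ and $x'$. By (D) these meet $\Gamma$ transversally, with $|\sigma|\le\rho-c$. This range is negligible, with all $s$-derivatives and with rapid decay in $\sigma$.

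*The range $h\le|y|\le y_0$.* Here $p=|y|-\kappa^2|y|^3/24+O(y^4)$, and the area between arc and chord is $\kappa y^3/12+O(y^4)$. One branch of the kernel has a phase derivative of size $|\sigma|$. The other has, up to sign, the phase

$$\Phi=\mu|y|+\frac{k_\pm|y|^3}{12}+O(y^4),\qquad k_\pm=\frac\rho2\Big(\kappa\pm\frac1\rho\Big)^2>0,$$

where $\pm$ is the sign of $\sigma$. Thus $|\partial_y\Phi|\ge c(\mu+y^2)$, while the $s$-derivatives of $\Phi$ are $O(|y|^3)$. Integration by parts bounds the contribution of a dyadic piece $|y|\sim l$ to any $s$-derivative of $a$ by

$$C_j\,(l/h)^{1/2}\big(1+l(\mu+l^2)/h\big)^{-j}\qquad\text{for every }j. \tag{C.1}$$

The presence of $\gamma_1$ adds a factor $O(l+h/l)$. This is because the normal derivatives of $p$, and the covariant ones of the chord phase, are $O(l)$.

Summing the pieces, for every $k$,

$$|\partial_s^ka|\le C_k(\sigma^2-\rho^2+h^{2/3})^{-1/2}\ \text{ without }\gamma_1,\qquad |\partial_s^ka|\le C_k|\sigma|\ \text{ otherwise}.$$

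Hence the matrix elements of $S$ between momenta $\sigma$ and $\sigma'$ decay faster than any power of $|\sigma-\sigma'|/h$. By taking adjoints, this holds as soon as one of the two momenta has modulus at least $\rho$. Schur's test gives Lemma 2(i) and (ii).

#### The two limits

The summable bound (C.1) concentrates the integral at $|y|\sim h/(\mu+h^{2/3})$. It lets us pass to the limit on that scale by dominated convergence.

For $T$ and bounded $\zeta$ we use the identity [16]

$$\int_0^\infty t^{-1/2}\cos\Big(\frac{t^3}{12}+xt+\frac\pi4\Big)dt=2\pi^{3/2}\operatorname{Ai}^2(x).$$

It gives

$$a=(2/\rho)^{1/2}k_\pm^{-1/6}h^{-1/3}\Big(\operatorname{Ai}^2\big(k_\pm^{-1/3}\zeta\big)+o(1)\Big).$$

The leading term is smooth and positive for $\zeta\ge0$.

For $\gamma_0R(\delta)\gamma_0^*$ and $\zeta\to\infty$, the cubic phase disappears. What remains is the Fourier transform of $(2\pi h)^{-1}(-\pi Y_0+cJ_0)(\rho|y|/h)$. For $|\sigma|>\rho$ this yields $a=(\sigma^2-\rho^2)^{-1/2}(1+o(1))$.

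In both limits the relative remainders have bounded $s$-derivatives, so Schur's test makes them small in operator norm. This proves (iv). Gårding's inequality in the variables $(s,\zeta)$, with small parameter $h^{1/3}$, proves (iii).
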